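\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Equilibrium points of infinite systems of point masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $F$ be the force field of infinitely many positive point masses in $\R^n$ with no finite accumulation point. A conjecture of Clunie, Eremenko and Rossi asserts that, under Newton's law, $F$ has infinitely many zeros. We prove this for all systems lying in a hyperplane, in particular for all planar systems in $\R^3$. We also prove it for arbitrary positions under every power law steeper than Newton's. In both cases there are asymptotically at least as many zeros as masses.
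\end{abstract}

\maketitle

%%%%% Section 1 %%%%%

\section{Introduction}\label{Introduction}

Let $X=\{x_1,x_2,\ldots\}$ be a set of distinct points of $\R^n$, $n\ge 2$, with $|x_k|\to\infty$, and place a mass $a_k>0$ at $x_k$. Fix an exponent $p>1$. If a unit mass attracts with strength $r^{1-p}$ at distance $r$, then the total force is the vector field
\begin{equation}
  \label{field}
  F(x)=\sum_{k=1}^\infty a_k\frac{x_k-x}{|x_k-x|^p}
\end{equation}
on $\R^n\setminus X$. We always assume that this series converges absolutely, that is,
\begin{equation}
  \label{convergence}
  \sum_{k=1}^\infty\frac{a_k}{(1+|x_k|)^{p-1}}<\infty.
\end{equation}
Newton's law is the case $p=n$, and the zeros of $F$ are the equilibrium points of the system. For a finite system of $N$ masses with non-degenerate equilibria, Morse theory gives at least $N-1$ of them \cite{MC}. These are the mountain passes between the peaks of the potential. In an infinite system, a mountain pass may escape to infinity, and it is not clear that even one equilibrium survives. The following conjecture grew out of a question of Rubel \cite[Problem 7.78]{HL}.

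\begin{conjecture}[Clunie, Eremenko and Rossi \cite{CER}]
  \label{conjecture}
  If $p=n$, then $F$ has infinitely many zeros.
\end{conjecture}

Most work on Conjecture \ref{conjecture} concerns $n=2$, where $F$ is the conjugate of a meromorphic function and value distribution theory is available \cite{CER,ELR}. For $n=3$, it is proved in \cite{CER} when $\inf a_k>0$ and the potential converges, that is, $\sum a_k/(1+|x_k|)<\infty$. See \cite{LR} for further sufficient conditions. In this paper we obtain results which need no hypothesis beyond \eqref{convergence} on the size of the masses or on the growth of their number.

To state them, we introduce some notation. For $x\notin X$, put $e_k=(x_k-x)/|x_k-x|$ and
\[
  \lambda(x)=\sum_{k=1}^\infty\frac{a_k}{|x_k-x|^p},\qquad M(x)=\frac{1}{\lambda(x)}\sum_{k=1}^\infty\frac{a_k}{|x_k-x|^p}\,e_k\otimes e_k.
\]
The matrix $M(x)$ is positive semidefinite of trace $1$, and it records the directions in which the masses are seen from $x$. Let $\mu_1(x)\ge\mu_2(x)$ be its two largest eigenvalues. For $0<\kappa\le 1$, we call the system \emph{$\kappa$-anisotropic} if every $x\notin X$ satisfies at least one of the conditions
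\[
  \text{(A1)}\quad p\mu_1(x)\ge 1+\kappa,\qquad\qquad\text{(A2)}\quad p\mu_2(x)\le 1-\kappa.
\]
Let $N(r)$ be the number of points of $X$ in the open ball $\{|x|<r\}$. For $b\in\R^n$, let $Z(r,b)$ be the number, possibly infinite, of distinct solutions of $F(x)=b$ in the same ball. Our main estimate is the following.

\begin{theorem}
  \label{main}
  Suppose that the system is $\kappa$-anisotropic. Then there are a constant $C=C(n,p,\kappa)$ and a set $E\subset[1,\infty)$, depending only on $X$, such that $\int_Edr/r<\infty$ and
  \[
    Z(r,b)\ge N(r)-CN(r)^{1-1/n}(\log N(r))^2
  \]
  for all $r\in[1,\infty)\setminus E$ and all $b\in\R^n$. In particular, $F$ takes every value infinitely often.
\end{theorem}

For a large range of exponents, every system is anisotropic.

\begin{corollary}
  \label{power law}
  If $p>n$ or $1<p<2$, then the conclusion of Theorem \ref{main} holds for every system satisfying \eqref{convergence}, with $C=C(n,p)$.
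\end{corollary}

Thus the analogue of Conjecture \ref{conjecture} is true for every power law steeper than Newton's, and in the plane it is true for every $p>1$ other than $2$. Newton's law in $\R^n$, restricted to a hyperplane, is steeper than Newton's law in $\R^{n-1}$. This gives our main application.

\begin{theorem}
  \label{hyperplane}
  Let $n\ge 3$. Conjecture \ref{conjecture} is true whenever $X$ lies in a hyperplane. More precisely, if $p=n$ and the origin is chosen in this hyperplane, then
  \[
    Z(r,0)\ge N(r)-C(n)N(r)^{1-1/(n-1)}(\log N(r))^2
  \]
  for all $r\ge 1$ outside a set of finite logarithmic measure.
\end{theorem}

Theorem \ref{main} also applies to Newtonian systems which span $\R^n$.

\begin{corollary}
  \label{graph}
  Conjecture \ref{conjecture} is true whenever $X$ lies on the graph of an $L$-Lipschitz map $\R^m\to\R^{n-m}$ with $(m+1)(1+L^2)<n$.
\end{corollary}

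\begin{example}
  Suppose that the masses lie on a ray from the origin. Then there is exactly one equilibrium between two consecutive masses, and there are no others. Hence $Z(r,0)\le N(r)$, and the leading terms in Theorems \ref{main} and \ref{hyperplane} are best possible.
\end{example}

\begin{example}
  Let $p=n=3$, and place the mass $(1+|x|)^{-1/2}$ at each point $x$ of an arbitrary infinite subset of $\Z^2\subset\R^3$. The masses tend to zero and the potential may diverge, so the result of \cite{CER} quoted above does not apply. However, \eqref{convergence} holds, and so Theorem \ref{hyperplane} gives infinitely many equilibria.
\end{example}

We outline the proof. Counting equilibria by the topology of the superlevel sets of the potential is classical for finite systems \cite{MC,GNS}. We follow the components of these sets around the masses in a large ball as the level decreases. They can merge at an equilibrium, or they can leave the ball through a thin shell. Anisotropy makes the potential convex along suitable lines or concave along suitable hyperplanes. This forces every component which crosses the shell to contain one of finitely many points, which we call gates. The same gates work for all levels, and their number is bounded in terms of the positions of the masses alone. It remains to find shells with far fewer gates than enclosed masses. The idea of making the boundary term negligible in this way goes back to Ahlfors \cite{A}.

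We do not settle Conjecture \ref{conjecture} in general. For $p=n$ we have $dF=\lambda(nM-I)$, which is traceless, so a system is anisotropic exactly when $\|dF\|/\lambda$ is bounded away from zero. Thus a counterexample must have points where the tidal forces of the masses cancel almost completely, as they do inside a hollow conductor. Our method says nothing near such points.

Throughout the paper, $B(x,r)$ denotes an open ball, $S_r$ the sphere $\{|x|=r\}$, and $d(x)$ the distance from $x$ to $X$. We write $\sharp P$ for the cardinality of a set $P$.

%%%%% Section 2 %%%%%

\section{Counting function}\label{Counting function}

In this section, we show that most balls are bounded by a shell which is not too thin and contains few masses. The next statement is a variant of Borel's growth lemma (cf.\ \cite[Lemma 2.4]{H}).

\begin{lemma}
  \label{Borel}
  There is a set $E\subset[1,\infty)$ with $\int_Edr/r<\infty$ and the following property. For every $r\in[1,\infty)\setminus E$, we have $N(r)\ge 2$, and there is $s\in(0,r)$ such that
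  \[
    \frac{r}{r-s}\le 2N(r)^{1/n}\quad\text{and}\quad N(r)-N(s)\le N(r)^{1-1/n}(\log_2N(r))^2.
  \]
\end{lemma}

\begin{proof}
  For $j\ge 1$, put $\delta_j=2^{-j/n}$ and $g_j(\tau)=\min\{N(e^\tau),2^{j+1}\}$. Since $g_j$ is non-decreasing with values in $[0,2^{j+1}]$, we have
  \[
    \int_\R(g_j(\tau)-g_j(\tau-\delta_j))\,d\tau\le 2^{j+1}\delta_j.
  \]
  Hence the set $E_j$ where the integrand exceeds $j^22^j\delta_j$ has measure at most $2/j^2$. Let $E$ consist of all $r\ge 1$ such that $N(r)<2$ or $\log r\in\bigcup_jE_j$. Then $\int_Edr/r<\infty$.

  Given $r\in[1,\infty)\setminus E$, choose $j\ge 1$ with $2^j\le N(r)<2^{j+1}$, and put $s=re^{-\delta_j}$. Since $\delta_j\le 1$, we get $r/(r-s)\le 2/\delta_j\le 2N(r)^{1/n}$. Since $\log r\notin E_j$, we also get $N(r)-N(s)\le j^22^{j(1-1/n)}$, which gives the second inequality.
\end{proof}

%%%%% Section 3 %%%%%

\section{Basic properties of the potential}\label{Potential}

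In this section, we define the potential and study its local shape. From here until the proof of Theorem \ref{main} is complete, we fix $b\in\R^n$ and assume that the system is $\kappa$-anisotropic.

We define the \emph{potential} by
\[
  u(x)=\sum_{k=1}^\infty a_k\int_{|x-x_k|}^{1+|x_k|}\tau^{1-p}\,d\tau-\langle b,x\rangle.
\]
On a given compact set, the $k$-th term and each of its derivatives are $O(a_k|x_k|^{1-p})$ as $k\to\infty$. Then by \eqref{convergence}, $u$ is a continuous map $\R^n\to(-\infty,\infty]$ which is smooth on $\R^n\setminus X$, and there we have
\begin{equation}
  \label{Hessian}
  \nabla u=F-b,\qquad D^2u=\lambda(pM-I).
\end{equation}
Near $x_k$, the field $F-b$ is the $k$-th term of \eqref{field} plus a bounded field. Since $p>1$, it follows that
\begin{equation}
  \label{peak}
  \langle\nabla u(x),x_k-x\rangle>0\quad\text{for $x\ne x_k$ sufficiently close to $x_k$.}
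\end{equation}
In particular, every point of $X$ is a local maximum of $u$.

\begin{lemma}
  \label{continuity}
  There is $C_0=C_0(n,p)>0$ such that, for $x\notin X$ and $|y-x|\le d(x)/2$,
  \[
    \|D^2u(y)-D^2u(x)\|\le C_0\lambda(x)\frac{|y-x|}{d(x)}.
  \]
\end{lemma}

\begin{proof}
  We have $D^2u(x)=\sum_ka_kH(x-x_k)$, where $H(z)=p|z|^{-p-2}z\otimes z-|z|^{-p}I$. The function $H$ is smooth away from $0$ and homogeneous of degree $-p$. So $\|H(z+h)-H(z)\|\le C_0|h||z|^{-p-1}$ for $|h|\le|z|/2$. Apply this to $z=x-x_k$, use $|z|\ge d(x)$, and sum over $k$.
\end{proof}

We say that $y$ \emph{ascends} to a set $P$ in a set $A$ if there is a path in $A$ from $y$ to a point of $P$ on which $u\ge u(y)$.

\begin{proposition}
  \label{box}
  There is $c=c(n,p,\kappa)\in(0,1)$ with the following property. For $x\notin X$ and $0<\varrho\le d(x)$, there are a closed parallelepiped $\Pi$ with
  \[
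    B(x,c\varrho)\subset\Pi\subset B(x,\varrho/2)
  \]
  and a set $P\subset\Pi$ with $\sharp P\le 2^n$ such that every point of $\partial\Pi$ ascends to $P$ in $\Pi$.
\end{proposition}

\begin{proof}
  Put $\theta=\min\{1/2,\kappa/(4C_0)\}$, $\eta=\kappa/(8p)$ and $Q=pM(x)-I$. By \eqref{Hessian} and Lemma \ref{continuity},
  \begin{equation}
    \label{close}
    \|\lambda(x)^{-1}D^2u(y)-Q\|\le\kappa/4\quad\text{for }y\in B(x,\theta\varrho).
  \end{equation}
  Fix once and for all a basis of $\R^n$ consisting of unit vectors within distance $\eta$ of the first coordinate vector. Let $e$ be a unit eigenvector of $M(x)$ for $\mu_1(x)$. Rotating the fixed basis, we get a basis $v_1,\ldots,v_n$ of unit vectors with $|v_i-e|\le\eta$. For $h>0$, we define
  \begin{align*}
    \Pi_1&=\{x+\tau_1v_1+\cdots+\tau_nv_n\mid|\tau_i|\le h\text{ for all }i\},\\
    \Pi_2&=\{y\mid|\langle y-x,v_i\rangle|\le h\text{ for all }i\}.
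  \end{align*}
  There is $K\ge 1$, depending only on the fixed basis, such that both sets contain $B(x,h/K)$ and are contained in $B(x,Kh)$. We take $h=\theta\varrho/K$ and $c=\theta/K^2$. Then both sets lie between $B(x,c\varrho)$ and $B(x,\theta\varrho)$.

  Suppose that (A1) holds at $x$. Since $\|Q\|\le p$, we have
  \[
    \langle Qv_i,v_i\rangle\ge\langle Qe,e\rangle-2p\eta\ge 3\kappa/4.
  \]
  Then by \eqref{close}, $u$ is convex on every segment in $\Pi_1$ parallel to some $v_i$. Starting from any point of a segment, a convex function is non-decreasing towards at least one end. So from any point of $\Pi_1$ we can move the coordinates $\tau_1,\ldots,\tau_n$ to $\pm h$, one after another, without decreasing $u$. We take $\Pi=\Pi_1$, and let $P$ be its set of vertices.

  Suppose next that (A2) holds at $x$. If $\xi$ is a unit vector orthogonal to some $v_i$, then $|\langle\xi,e\rangle|\le\eta$, and so
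  \[
    \langle Q\xi,\xi\rangle\le p\eta^2+p\mu_2(x)-1\le-3\kappa/4.
  \]
  Then by \eqref{close}, $u$ is concave on each of the $2n$ facets of $\Pi_2$. We take $\Pi=\Pi_2$, and let $P$ consist of one maximum point of $u$ on each facet. By concavity, any point of a facet ascends to this maximum point along a segment. Since $2n\le 2^n$, we are done.
\end{proof}

The next lemma allows us to count equilibria without multiplicity.

\begin{lemma}
  \label{two sides}
  Let $x\notin X$ be an isolated critical point of $u$, and put $t=u(x)$. Then $x$ has arbitrarily small neighborhoods $V$ such that $V\cap\{u>t\}$ has at most two components.
\end{lemma}

\begin{proof}
  Let $e$ be a unit eigenvector of $M(x)$ for $\mu_1(x)$, and write points near $x$ as $x+\xi+\tau e$ with $\xi\perp e$.

  If (A1) holds at $x$, then $u$ is strictly convex in $\tau$ near $x$. Since $\nabla u(x)=0$, we have $u(x\pm\delta e)>t$ for small $\delta>0$. Choose $\delta'\in(0,\delta)$ so that $u>t$ on the two discs $\{|\xi|\le\delta',\,\tau=\pm\delta\}$, and put $V=\{|\xi|\le\delta',\,|\tau|\le\delta\}$. By convexity, every point of $V$ ascends in $V$ to one of these discs, so $V$ is as required.

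  If (A2) holds at $x$, then the Hessian of $u$ in $\xi$ is negative definite on $\{|\xi|<\delta',\,|\tau|<\delta'\}$ for small $\delta'>0$. By the implicit function theorem, there are $\delta\in(0,\delta')$ and a smooth curve $\gamma(\tau)=x+\xi(\tau)+\tau e$, $|\tau|<\delta$, with $\xi(0)=0$ and $|\xi(\tau)|<\delta'$, on which $\partial_\xi u=0$. A critical point of $u\circ\gamma$ is a critical point of $u$. So after decreasing $\delta$, the function $u\circ\gamma$ is strictly monotone on $(-\delta,0]$ and on $[0,\delta)$. Thus $\{u\circ\gamma>t\}$ consists of at most two intervals. Put $V=\{|\xi|<\delta',\,|\tau|<\delta\}$. By concavity, each point $x+\xi+\tau e$ of $V$ ascends in $V$ to $\gamma(\tau)$, so $V$ is again as required.
\end{proof}

%%%%% Section 4 %%%%%

\section{Gates in a shell}\label{Gates}

In this section, we define gates and estimate how many of them a shell needs.

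\begin{definition}
  \label{gate}
  Let $A=\{s\le|x|\le s'\}$, where $0<s<s'$. A finite set $P\subset A\setminus X$ is a \emph{set of gates} for $A$ if every path in $A$ from $S_s$ to $S_{s'}$ contains a point which ascends to $P$ in $A$.
\end{definition}

\begin{proposition}
  \label{few gates}
  Let $0<s<r$ and $w=(r-s)/4$. Then the shell $A=\{s\le|x|\le s+3w\}$ has a set of gates $P$ with
  \[
    \sharp P\le C_1\left(\left(\frac{r}{r-s}\right)^{n-1}+N(r)-N(s)\right),
  \]
  where $C_1=C_1(n,p,\kappa)$.
\end{proposition}

\begin{proof}
  Put $\varrho(x)=\min\{d(x),w\}$, which is a $1$-Lipschitz function, and let $A'=\{s+w\le|x|\le s+2w\}$. If $x\in A'$ and $d(x)<w$, then a point of $X$ nearest to $x$ lies in $A$. Hence
  \begin{align*}
    \int_{A'}\varrho^{1-n}\,dx&\le w^{1-n}\operatorname{vol}(A')+\sum_{x_k\in A}\int_{B(x_k,w)}|x-x_k|^{1-n}\,dx\\
    &\le C(n)\,w\left((r/w)^{n-1}+N(r)-N(s)\right).
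  \end{align*}
  Only finitely many spheres centered at the origin meet $X\cap A'$. So there is $R\in[s+w,s+2w]$ such that $S_R\cap X=\emptyset$ and
  \begin{equation}
    \label{area}
    \int_{S_R}\varrho^{1-n}\,d\sigma\le C(n)\left((r/w)^{n-1}+N(r)-N(s)\right),
  \end{equation}
  where $\sigma$ is the surface measure.

  Let $c$ be as in Proposition \ref{box}. For $y\in S_R$, we have $\varrho(y)\le w\le R$, and $\varrho\le 2\varrho(y)$ on $B(y,c\varrho(y)/4)$. So the part of $S_R$ in this ball contributes at least a positive constant, depending only on $n$ and $c$, to the integral \eqref{area}. Choose a maximal family $y_1,\ldots,y_J\in S_R$ for which these balls are disjoint. Then $J$ is at most a constant multiple of the right hand side of \eqref{area}. By maximality, for every $y\in S_R$ there is $j$ with
  \[
    |y-y_j|<\frac{c}{4}(\varrho(y)+\varrho(y_j))\le\frac{c}{4}(2\varrho(y_j)+|y-y_j|).
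  \]
  Since $c<1$, this gives $|y-y_j|<c\varrho(y_j)$.

  Apply Proposition \ref{box} to $y_j$ and $\varrho(y_j)$, and denote the resulting sets by $\Pi^j$ and $P^j$. Then the $\Pi^j$ cover $S_R$, and they lie in the interior of $A$ and are disjoint from $X$. A path joining the two boundary spheres of $A$ meets $S_R$, so it meets some $\Pi^j$, and therefore $\partial\Pi^j$. Thus $P=P^1\cup\cdots\cup P^J$ is a set of gates, and $\sharp P\le 2^nJ$.
\end{proof}

%%%%% Section 5 %%%%%

\section{Morse inequality}\label{Morse inequality}

In this section, we prove a Morse inequality whose boundary term is the number of gates, and deduce the results of Section \ref{Introduction}.

\begin{proposition}
  \label{Morse}
  Let $0<s<s'<r$, and let $P$ be a set of gates for $A=\{s\le|x|\le s'\}$. Then
  \[
    N(s)\le Z(r,b)+\sharp P.
  \]
\end{proposition}

\begin{proof}
  Let $Y=X\cap B(0,s)$, and let $\Sigma$ be the set of critical points of $u$ in $B(0,r)\setminus X$. Then $\sharp Y=N(s)$ and $\sharp\Sigma=Z(r,b)$, and we may assume that $\Sigma$ is finite.

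  First, we make the peaks at $Y$ infinitely high. Choose $\epsilon>0$ so that the closed $\epsilon$-balls around the points of $Y$ are disjoint and contained in $B(0,s)$, and \eqref{peak} holds on each of them away from its center. Let $\phi\colon(0,\infty)\to[0,\infty)$ be a smooth non-increasing function which vanishes on $[\epsilon,\infty)$ and tends to $\infty$ at $0$. We put
  \[
    v(x)=u(x)+\sum_{y\in Y}\phi(|x-y|),
  \]
  with $v=\infty$ on $Y$. By \eqref{peak}, $v$ has the same critical points as $u$. It agrees with $u$ near these points and on $A$, and every point of $X$ is a local maximum of $v$.

  For $t\in\R$, call a component of the open set $\{v>t\}$ \emph{confined} if it contains a point of $Y$ and no point of $P$. A confined component lies in $B(0,s')$. Indeed, otherwise it contains a path in $A$ from $S_s$ to $S_{s'}$, and then it contains a point of $P$ by Definition \ref{gate}.

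  Let $\nu(t)$ be the number of confined components. If $t$ is less than the minimum of $v$ on $\{|x|\le s'\}$, then $\nu(t)=0$. If $t$ exceeds the maximum of $v$ on the boundaries of the above $\epsilon$-balls, then $\nu(t)=\sharp Y$. For $t<t'$, each confined component at level $t$ contains one at level $t'$, so $\nu$ is non-decreasing. Moreover, $\nu(t)$ is determined by the finite set $(Y\cup P)\cap\{v>t\}$ and by which pairs of its points are joined by a path in $\{v>t\}$. Paths being compact, these data do not change when $t$ is slightly increased. Thus $\nu$ is right continuous, and $\sharp Y$ is the sum of the jumps $\nu(t)-\nu(t-0)$. It therefore suffices to show that
  \begin{equation}
    \label{jump}
    \nu(t)-\nu(t-0)\le\sharp(\Sigma\cap v^{-1}(t))+\sharp(P\cap v^{-1}(t))
  \end{equation}
  for every $t\in\R$.

  Fix $t$, and let $x$ be a boundary point of a confined component $U$. Then $v(x)=t$ and $|x|\le s'<r$. Since $x$ is not a local maximum of $v$, we have $x\notin X$. We record two facts.
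  \begin{enumerate}
    \item If $x\notin\Sigma$, then $x$ is on the boundary of no other component, and $\{v\ge t\}$ coincides with $\overline{U}$ near $x$. This follows from the implicit function theorem.
    \item If $x\in\Sigma$, then by Lemma \ref{two sides}, $x$ is on the boundary of at most one other component $U'$. If $U'$ exists, then $\{v>t\}$ coincides with $U\cup U'$ near $x$. All other points of $v^{-1}(t)$ near $x$ are regular, so $\{v\ge t\}$ coincides with $\overline{U}\cup\overline{U'}$ near $x$.
  \end{enumerate}

  Now we define a finite graph $\Gamma$. Its vertices are the confined components at level $t$ and one extra vertex $*$. A point of $\Sigma$ on the boundary of two confined components gives an edge between them. A point of $\Sigma$ on the boundary of exactly one confined component gives an edge from it to $*$. In addition, a point of $P$ on the boundary of a confined component gives an edge from one such component to $*$. The number $q$ of edges is at most the right hand side of \eqref{jump}, and $\Gamma$ has at least $\nu(t)-q$ connected components not containing $*$.

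  Let $\Gamma_1,\ldots,\Gamma_l$ be these connected components, and let $K_i$ be the union of the closures of the vertices of $\Gamma_i$. Each $K_i$ is compact and contains a point of $Y$. By (1) and (2), two confined components with a common boundary point are adjacent in $\Gamma$, so the $K_i$ are disjoint. Since no edge joins $\Gamma_i$ to $*$, the set $K_i$ misses $P$, and every point of $\Sigma$ on the boundary of a vertex of $\Gamma_i$ is on the boundary of two of its vertices. Then (1) and (2) show that $K_i$ is open in $\{v\ge t\}$.

  Hence there are bounded open sets $W_i\supset K_i$, with closures disjoint from each other and from $P$, such that $\overline{W_i}\cap\{v\ge t\}=K_i$. We have $v<t$ on the compact set $\partial W_i$. So for all $t'<t$ close to $t$, the component of $\{v>t'\}$ through a point of $Y\cap K_i$ lies in $W_i$. These components are confined, and they are distinct for distinct $i$. Therefore $\nu(t-0)\ge l\ge\nu(t)-q$, which proves \eqref{jump}.
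\end{proof}

We can now prove the main results.

\begin{proof}
  [Proof of Theorem \ref{main}]
  By Propositions \ref{few gates} and \ref{Morse}, we have
  \[
    Z(r,b)\ge N(r)-(C_1+1)\left(\left(\frac{r}{r-s}\right)^{n-1}+N(r)-N(s)\right)
  \]
  for all $0<s<r$. Taking $E$ and $s$ as in Lemma \ref{Borel}, we get the stated inequality. Its right hand side tends to $\infty$ with $r$, and $[1,\infty)\setminus E$ is unbounded. So $F(x)=b$ has infinitely many solutions.
\end{proof}

\begin{proof}
  [Proof of Corollary \ref{power law}]
  Since $M(x)$ is positive semidefinite of trace $1$, we have $\mu_1(x)\ge 1/n$ and $\mu_2(x)\le 1/2$. Thus if $p>n$, then (A1) holds everywhere with $\kappa=\min\{1,p/n-1\}$. If $p<2$, then (A2) holds everywhere with $\kappa=1-p/2$.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{hyperplane}]
  Condition \eqref{convergence} is invariant under translations, so we may assume that $X\subset\R^{n-1}\subset\R^n$. At a point of $\R^{n-1}\setminus X$, every term of \eqref{field} lies in $\R^{n-1}$. Thus the restriction of $F$ is the field of the same masses in $\R^{n-1}$ with exponent $p=n>n-1$, and its zeros are zeros of $F$. Now apply Corollary \ref{power law} in dimension $n-1\ge 2$.
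\end{proof}

\begin{proof}
  [Proof of Corollary \ref{graph}]
  Let $g$ be the given Lipschitz map, and write $x_k=(z_k,g(z_k))$. For $x=(z,y)\notin X$, let $W\subset\R^n$ be the span of $\R^m\times\{0\}$ and $(0,g(z)-y)$, so that $\dim W\le m+1$. We have
  \[
    x_k-x=(z_k-z,\,g(z)-y)+(0,\,g(z_k)-g(z)).
  \]
  So the projection of $x_k-x$ to $W^\perp$ has length at most $L|z_k-z|$, while its projection to $W$ has length at least $|z_k-z|$. Then the projection of $e_k$ to $W$ has squared length at least $1/(1+L^2)$. Averaging over $k$, we see that the trace of the quadratic form $M(x)$ on $W$ is at least $1/(1+L^2)$. Hence
  \[
    n\mu_1(x)\ge\frac{n}{(m+1)(1+L^2)}>1.
  \]
  Thus (A1) holds for $p=n$ with $\kappa$ independent of $x$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
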